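\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\val}{\operatorname{val}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}

\title{Effective differential Nullstellensatz in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, the number of differentiations needed to derive $1=0$ from a contradictory system of polynomial PDEs has an explicit bound in terms of the size of the system. We solve the corresponding problem in characteristic $p>0$. For two or more commuting derivations, no such bound exists over any infinite field, and over $\Fp$ it is undecidable whether a differential ideal contains $1$. More precisely, the sets of parameter values for which a system is consistent are exactly the intersections of computable sequences of constructible sets. For one derivation and constant coefficients, $p^{nh}-1$ differentiations suffice for every system of order $h$ in $n$ unknowns, whatever its degree, and this number is optimal. It follows that one can decide whether a finitely presented commutative differential ring is zero if it has one derivation, but not if it has two.
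\end{abstract}

\section{Introduction}

Given a system $F=0$ of polynomial PDEs, one first wants to know whether it is contradictory, that is, whether $1$ lies in the differential ideal $[F]$. The usual way to find out is to differentiate the equations $k$ times, regard all derivatives of the unknowns as independent variables, and apply polynomial elimination to the resulting ideal $(F)^{(k)}$. An effective differential Nullstellensatz says when to stop. It provides a function $b(m,n,h,d)$ such that
\begin{equation}\label{eq:bound}
1\in[F]\quad\Longleftrightarrow\quad 1\in (F)^{(b(m,n,h,d))}
\end{equation}
for all systems with $m$ commuting derivations, $n$ unknowns, order at most $h$, and degree at most $d$. In characteristic zero, there is a computable function with this property \cite[Theorem~3.4]{GKO}.

We study the same question in characteristic $p>0$. To see what changes, consider the system
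\begin{equation}\label{eq:ex1}
y'=1,\qquad y^2=0.
\end{equation}
In characteristic zero, two differentiations lead to a contradiction. Over $\mathbb F_2$, the derivative of the second equation is trivial, and $y=t$ is a solution in the differential ring $\mathbb F_2[t]/(t^2)$. So no contradiction ever appears, although there is no solution in a field. Now extend \eqref{eq:ex1}, still over $\mathbb F_2$, to
\begin{equation}\label{eq:ex2}
y'=1,\qquad y^2=0,\qquad z'=y,\qquad z^2=0,\qquad yz=0.
\end{equation}
Modulo the first and third equations and their derivatives, $(yz)'''=3=1$. Thus three differentiations give a contradiction, and we will see in Example~\ref{ex:sharp} that two do not.

Our main result, Theorem~\ref{thm:main}, states that, with two derivations in characteristic $p$, one finite system can do the work of any computable infinite sequence of systems: it is consistent exactly when all of them are. This has the following consequences for every $p$ and every $m\Ge2$.
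\begin{itemize}
\item Over an infinite differential field, no function $b$ satisfies \eqref{eq:bound}, even for $h=1$ and $d=2$ (Theorem~\ref{thm:nobound}).
\item Over $\Fp$, it is undecidable whether $1\in[F]$. This remains so if all equations are fixed except for one algebraic equation in one unknown (Corollary~\ref{cor:undec}).
\item The set of parameter values for which a system is consistent, which is constructible in characteristic zero, can be the intersection of any computable sequence of constructible sets (Corollary~\ref{cor:loci}).
\end{itemize}
For $m=1$, the answer is the opposite. For constant coefficients, \eqref{eq:bound} holds with
$$b=p^{nh}-1,$$
and so does the strong form of the Nullstellensatz (Theorem~\ref{thm:ode}). This bound is attained for all $n,h\Ge1$ (Theorem~\ref{thm:sharp}). It does not involve the degree, whereas in characteristic zero at least $d^nh$ differentiations can be needed \cite[Example~4.1]{GKO}. Theorem~\ref{thm:ode} also covers non-constant coefficients from a field of finite degree over its constants, such as a field of algebraic functions. We leave the case of one derivation and infinite degree open.

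The problem of finding $b$ goes back to Seidenberg \cite{Seidenberg}. The first general bound was given by Golubitsky, Kondratieva, Ovchinnikov, and Szanto \cite{GKOS}. Better bounds were obtained in \cite{DJS,OPV} for one derivation and in \cite{GKO,GLS} for several. All these bounds are for characteristic zero, where the radical of a differential ideal is again differential. System \eqref{eq:ex1} shows that this fails in characteristic $p$. The appropriate solutions are then Hurwitz series, as in the work of Keigher \cite{Keigher} and Trushin \cite{Trushin}. Solvability in differential \emph{fields} of characteristic $p$, for which see \cite{Pierce}, is a different question, and we do not address it.

Several neighboring problems are known to be undecidable. Umirbaev \cite{Umirbaev} proved this for membership of an arbitrary element in a differential ideal with $m\Ge2$. That result does not cover the element $1$, whose membership is decidable in characteristic zero. Denef and Lipshitz \cite{DL} proved it for power series solutions of PDEs at a prescribed point. They use that Euler operators have all non-negative integers as eigenvalues, which is not available modulo $p$. For difference equations, see \cite{PSW}. We know of no earlier bound or undecidability theorem for \eqref{eq:bound} in characteristic $p$.

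Our proof rests on the classical fact that the ring of Hurwitz series is a truncated polynomial ring over a copy of itself. One series can therefore store exponentially many series. We show that, with two derivations, the stored series can be permuted, multiplied, and differentiated by a system of polynomial size. Thus an exponentially large system can be compressed into a small one \emph{with the same number of derivations}. We then let a system compress its own successor. This last idea is taken from the fixed-point tile sets of Durand, Romashchenko, and Shen \cite{DRS} and from the compression argument in \cite{MIP}.

Section~\ref{sec:defs} fixes the notation and recalls Hurwitz series. Section~\ref{sec:main} contains the compression lemma, the main theorem, and the bound for one derivation. Lower bounds are in Section~\ref{sec:lower}.

\section{Basic definitions}\label{sec:defs}

Throughout, $p$ is a fixed prime and rings are commutative with $1$. A \emph{differential ring} is a ring with commuting derivations $\partial_1,\ldots,\partial_m$. For $\alpha\in\N^m$, we write $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}$ and $|\alpha|=\alpha_1+\ldots+\alpha_m$. For a differential field $K$ of characteristic $p$, let
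$$R=K\{y_1,\ldots,y_n\}=K[\partial^\alpha y_i\mid \alpha\in\N^m,\ 1\Le i\Le n],\qquad R_h=K[\partial^\alpha y_i\mid |\alpha|\Le h,\ 1\Le i\Le n].$$
A \emph{system} is a finite set $F\subset R$. The differential ideal generated by $F$ is denoted by $[F]$, and $(F)^{(k)}$ is the ideal of $R$ generated by all $\partial^\alpha f$ with $f\in F$ and $|\alpha|\Le k$. We set
$$\nu(F)=\min\big\{k\Ge0\ \big|\ 1\in(F)^{(k)}\big\},$$
with $\nu(F)=\infty$ if there is no such $k$. We call $F$ \emph{consistent} if $\nu(F)=\infty$, that is, if $1\notin[F]$. By faithful flatness, $\nu(F)$ does not change when $K$ is replaced by a differential field extension.

Let $\Omega$ be a field of characteristic $p$. The ring $H_m(\Omega)$ of \emph{Hurwitz series} consists of all formal sums $u=\sum_{\alpha\in\N^m}u_\alpha t^{[\alpha]}$, where $u_\alpha\in\Omega$ and $t^{[\alpha]}=t_1^{[\alpha_1]}\cdots t_m^{[\alpha_m]}$. The product and the derivations are given by
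$$t_j^{[a]}t_j^{[b]}=\binom{a+b}{a}t_j^{[a+b]},\qquad \partial_jt_j^{[a+1]}=t_j^{[a]},\qquad \partial_it_j^{[a]}=0\quad(i\ne j).$$
We write $\val u$ for the least $|\alpha|$ with $u_\alpha\neq0$, and $\val0=\infty$. Then $\val(uv)\Ge\val u+\val v$. A series killed by all derivations lies in $\Omega$, and therefore $u^p=u_0^p$ for every $u$. If $A$ is a differential ring and $\phi\colon A\to\Omega$ is a ring homomorphism, then, by the Leibniz rule, the \emph{Taylor map}
\begin{equation}\label{eq:taylor}
\Phi\colon A\to H_m(\Omega),\qquad \Phi(a)=\sum_\alpha\phi(\partial^\alpha a)\,t^{[\alpha]},
\end{equation}
is a homomorphism of differential rings \cite{Keigher}.

\begin{lemma}\label{lem:series}
Suppose that the derivations of $K$ are zero, and let $F\subset R$ be a system.
\begin{enumerate}
\item[(a)] $\nu(F)\Ge N$ if and only if there is $\eta\in H_m(\overline K)^n$ with $\val f(\eta)\Ge N$ for all $f\in F$.
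\item[(b)] $F$ is consistent if and only if it has a solution in $H_m(\Omega)$ for some field $\Omega\supset K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient of $t^{[\alpha]}$ in $f(\eta)$ is the value of the polynomial $\partial^\alpha f$ at the point whose coordinates are the coefficients of $\eta$. So (a) is trivial for $N=0$ and is Hilbert's Nullstellensatz for $(F)^{(N-1)}$ otherwise. For (b), a solution shows that $1\notin[F]$. Conversely, if $1\notin[F]$, apply \eqref{eq:taylor} to the quotient of $R$ by a maximal ideal containing $[F]$.
\end{proof}

We record two consequences of (a) for systems with constant coefficients. If $F\sqcup G$ denotes the union of two systems written in disjoint sets of unknowns, then
\begin{equation}\label{eq:union}
\nu(F\sqcup G)=\min\{\nu(F),\nu(G)\}.
\end{equation}
Also, if $F$ involves only $\partial_1$ and $\partial_2$, then $\nu(F)$ is the same for all $m\Ge2$. Indeed, $H_2(\Omega)\subset H_m(\Omega)$, and deleting the terms that involve $t_3,\ldots,t_m$ is a ring homomorphism that commutes with $\partial_1,\partial_2$ and does not lower $\val$.

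Put $x_i=t_1^{[p^i]}$. If $a=\sum a_ip^i$ is the expansion of $a$ in base $p$, then Lucas' theorem gives
\begin{equation}\label{eq:lucas}
t_1^{[a]}=\prod_i\frac{x_i^{a_i}}{a_i!}.
\end{equation}
In particular, by Wilson's theorem, $t_1^{[p^i-1]}=(-1)^i(x_0\cdots x_{i-1})^{p-1}$.

\begin{lemma}\label{lem:digits}
For $E\Ge1$, the only solution in $H_m(\Omega)$ of the system
\begin{equation}\label{eq:digits}
X_i^p=0,\qquad \partial_1X_i=(-1)^i(X_0\cdots X_{i-1})^{p-1},\qquad \partial_jX_i=0\qquad(0\Le i<E,\ j\ne1)
\end{equation}
is $X_i=x_i$.
\end{lemma}
\begin{proof}
The $x_i$ form a solution. Suppose that $X_l=x_l$ for all $l<i$. Then all derivations kill $X_i-x_i$, so $X_i=x_i+a$ with $a\in\Omega$. Now $0=X_i^p=a^p$ gives $a=0$.
\end{proof}

\section{Main result}\label{sec:main}

Section~\ref{sec:prep} shows how to compress a system that is printed by a Turing machine. The main theorem and its corollaries follow in Section~\ref{sec:thm}. In these two sections, $m=2$. Other values of $m$ are discussed in Section~\ref{sec:concrete}.

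\subsection{Preparation}\label{sec:prep}

Fix $r\Ge0$ and symbols $c_1,\ldots,c_r$, called \emph{parameters}, with zero derivatives. We consider systems $F$ with coefficients in $\Fp[c_1,\ldots,c_r]$. For a field $K$ of characteristic $p$ with zero derivations and $\gamma\in K^r$, let $F(\gamma)$ be the result of substituting $\gamma$ for the parameters. As input or output of an algorithm, an equation is an expression built from $1$, the parameters, and the unknowns by means of $+,-,\times,\partial_1,\partial_2$. All polynomial bounds below may depend on $p$ and $r$.

Let $\varepsilon\in\{0,1\}$. We say that $F$ \emph{simulates $G$ with gain $\varepsilon$} if, for all $K$ and $\gamma$,
\begin{enumerate}
\item[(S1)] if $F(\gamma)$ is consistent, then so is $G(\gamma)$;
\item[(S2)] $\nu(F(\gamma))\Ge\nu(G(\gamma))+\varepsilon$.
\end{enumerate}
If no gain is mentioned, it is $0$. Simulations can be composed, and their gains add.

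A system is \emph{basic} if each of its elements is obtained by substituting unknowns for $X_1,X_2,X_3$ in one of
\begin{equation}\label{eq:basic}
X_1-X_2-X_3,\quad X_1-X_2X_3,\quad X_1-\partial_1X_2,\quad X_1-\partial_2X_2,\quad X_1-1,\quad X_1-c_1,\ \ldots,\ X_1-c_r.
\end{equation}
A basic system has order at most $1$ and degree at most $2$.

\begin{lemma}\label{lem:basic}
From a system $G$, one can compute in polynomial time a basic system that simulates $G$.
\end{lemma}
\begin{proof}
Introduce an unknown for each subexpression, together with the basic equation that defines it. For the unknown $y$ that stands for an element of $G$, add the equation $y-y-y=0$. Any values of the original unknowns extend uniquely to a solution of the defining equations. The left-hand sides of the remaining equations are then the values of the elements of $G$, up to sign. Now apply Lemma~\ref{lem:series}.
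\end{proof}

We encode basic systems by binary words. List the polynomials \eqref{eq:basic}, with repetitions, as $P_0,\ldots,P_{2^\rho-1}$. For $b\in\N$, let $\kappa(b)$ be the number formed by the lowest $\rho$ binary digits of $b$. Distribute the other digits in rotation, starting from the lowest, to form three numbers $i_1(b),i_2(b),i_3(b)\Le b$. A word $w_0w_1\ldots$ then \emph{encodes} the system
$$\big\{P_{\kappa(b)}\big(y_{i_1(b)},y_{i_2(b)},y_{i_3(b)}\big)\ \big|\ w_b=1\big\}.$$
Every basic system in $y_0,\ldots,y_{n-1}$ is encoded by a word of length $O(n^3)$.

An \emph{array of dimension $e$} is a map from $\{0,1\}^e$ to a differential ring. By a \emph{circuit} we mean a Boolean circuit whose gates have at most two inputs and whose outputs are gates. An \emph{array system} consists of a number $e\Ge1$, finitely many unknown arrays of dimension $e$, and finitely many equations $T=0$. Here $T$ is a term built from
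\begin{itemize}
\item the unknown arrays, the parameters (as constant arrays), and arrays of zeros and ones given by circuits $\{0,1\}^e\to\{0,1\}$,
\item by the entrywise operations $+,-,\times,\partial_1,\partial_2$ and the operations $A\mapsto A\circ\pi$, where $\pi\colon\{0,1\}^e\to\{0,1\}^e$ is given by a circuit.
\end{itemize}
The \emph{size} of an array system is the length of this description, with $e$ written in unary. Written out entry by entry, an array system is a system in the previous sense, with exponentially many unknowns. We use this identification when speaking of simulation.

Our Turing machines have one tape, infinite in both directions. The input and the output are written from cell $0$ to the right on an otherwise blank tape, and the head starts at cell $0$. The next lemma is the usual computation tableau.

\begin{lemma}\label{lem:machine}
From a Turing machine $M$, a word $w$, and a number $e\Ge1$ in unary, one can compute in polynomial time an array system $\Sigma$ with the following property. If $|w|<2^{e-1}$ and, on input $w$, the machine $M$ halts in fewer than $2^{e-1}$ steps with an output that encodes a basic system $G$, then $\Sigma$ simulates $G$.
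\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of descriptions of a cell: a tape symbol, together with the state of $M$ if the head is in that cell. Let $\Gamma_1\subset\Gamma$ consist of the descriptions with tape symbol $1$. There is a rule $\lambda\colon\Gamma^3\to\Gamma$ that gives the next description of a cell from the current descriptions of this cell and its two neighbors, and that leaves halting configurations unchanged. Under the hypotheses, the computation is unaffected if the cells are numbered modulo $2^e$.

The arrays of $\Sigma$ have dimension $2e$ and are indexed by pairs $(\tau,b)$ with $0\Le\tau,b<2^e$. The unknown arrays are $Y$ and $Z_\sigma$, $\sigma\in\Gamma$. Let $I_\sigma(b)$ be $1$ if cell $b$ initially has description $\sigma$, and $0$ otherwise. With $b\pm1$ taken modulo $2^e$, the equations are
\begin{align}
Z_\sigma(0,b)&=I_\sigma(b),\label{eq:tab1}\\
Z_\sigma(\tau+1,b)&=\sum_{\lambda(\sigma_1,\sigma_2,\sigma_3)=\sigma}Z_{\sigma_1}(\tau,b-1)\,Z_{\sigma_2}(\tau,b)\,Z_{\sigma_3}(\tau,b+1)\qquad\text{if }\tau<2^e-1,\label{eq:tab2}\\
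0&=P_\kappa\big(Y(0,i_1(b)),Y(0,i_2(b)),Y(0,i_3(b))\big)\sum_{\sigma\in\Gamma_1}Z_\sigma(2^e-1,b)\qquad\text{if }\kappa(b)=\kappa,\label{eq:tab3}
\end{align}
for $\sigma\in\Gamma$ and $0\Le\kappa<2^\rho$. The conditions on the right are imposed by multiplying the equations by arrays of zeros and ones. These arrays, the $I_\sigma$, and all changes of indices are given by circuits that can be written down in polynomial time. In particular, the construction does not involve running $M$.

By induction on $\tau$, equations \eqref{eq:tab1} and \eqref{eq:tab2} have exactly one solution. In it, $Z_\sigma(\tau,b)$ is $1$ if cell $b$ has description $\sigma$ at time $\tau$, and $0$ otherwise. For these values, \eqref{eq:tab3} consists of trivial equations and the equations of $G$ in the unknowns $y_i=Y(0,i)$. Both (S1) and (S2) now follow from Lemma~\ref{lem:series}.
\end{proof}

We turn to the self-similarity of $H=H_2(\Omega)$. Fix $E\Ge1$ and let
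$$q=p^E,\qquad x_i=t_1^{[p^i]},\quad z_i=t_2^{[p^i]}\quad(0\Le i<E),\qquad \xi=t_1^{[q-1]},\quad\zeta=t_2^{[q-1]}.$$
Define
$$\iota\colon H\to H,\qquad \sum u_\alpha t^{[\alpha]}\mapsto\sum u_\alpha t^{[q\alpha]},\qquad\text{and}\qquad C=\iota(H).$$
We abbreviate $C[x_0,\ldots,x_{E-1}]$ to $C[x]$, and similarly for $z$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] The map $\iota$ is an injective homomorphism of $\Omega$-algebras. The ring $H$ is a free $C$-module on the monomials in the $x_i$ and $z_i$ with all exponents less than $p$, and $x_i^p=z_i^p=0$.
\item[(b)] For $u\in H$, we have $\partial_1\iota(u)=\xi\,\iota(\partial_1u)$ and $\partial_2\iota(u)=\zeta\,\iota(\partial_2u)$.
\item[(c)] $C[x]=\{f\in H\mid\partial_2f\in\zeta H\}$ and $C[z]=\{g\in H\mid\partial_1g\in\xi H\}$.
\item[(d)] Let $\phi_0,\ldots,\phi_{E-1}\in\{0,z_0,\ldots,z_{E-1}\}$, $f\in C[x]$, and $g\in C[z]$. Then $g$ is obtained from $f$ by the substitution $x_i\mapsto\phi_i$ if and only if
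$$f-g\in\sum_{i<E}(x_i-\phi_i)H.$$
\end{enumerate}
\end{lemma}
\begin{proof}
By Lucas' theorem, $\binom{q(a+b)}{qa}\equiv\binom{a+b}{a}\pmod p$, and $t_j^{[qa+b]}=t_j^{[qa]}t_j^{[b]}$ for $0\Le b<q$. Together with \eqref{eq:lucas}, this gives (a). It also gives $\partial_jt_j^{[q(a+1)]}=t_j^{[q-1]}t_j^{[qa]}$, and hence (b).

The ring $C[x]$ consists of the series in which all exponents of $t_2$ are divisible by $q$. Since $\zeta=\pm(z_0\cdots z_{E-1})^{p-1}$, the ideal $\zeta H$ consists of the series in which all exponents of $t_2$ are congruent to $-1$ modulo $q$. This proves the first equality in (c), and the second is symmetric.

Finally, as $\phi_i^p=0$, part (a) shows that $x_i\mapsto\phi_i$ defines a homomorphism of $C[z]$-algebras $H\to C[z]$. Its kernel is generated by the $x_i-\phi_i$, which proves (d).
\end{proof}

The following lemma is the key step.

\begin{lemma}[Compression]\label{lem:compress}
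From an array system $\Sigma$, one can compute in polynomial time a system $F$ that simulates $\Sigma$ with gain $1$.
\end{lemma}
\begin{proof}
Let $e$ be the dimension of $\Sigma$. Let $g_0\Ge2e$ bound the number of gates in each of its circuits, and put $E=2e+g_0$. We start $F$ with the equations \eqref{eq:digits} and their analogues for $t_2$. By Lemma~\ref{lem:digits}, we may then use $x_i$, $z_i$, $\xi$, and $\zeta$ as coefficients in the other equations.

Call a relation on $H=H_2(\Omega)$ \emph{definable} if it is a projection of the set of solutions in $H$ of a system with such coefficients. The system must not depend on $\Omega$ and must be computable in time polynomial in the size of $\Sigma$. An operation is definable if its graph is. When relations are conjoined or operations are composed, the sizes of the systems add.

For an array $A\colon\{0,1\}^a\to H$ with $a\Le E$, define its \emph{code} by
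$$\code A=\sum_{u\in\{0,1\}^a}\iota(A(u))\,x_0^{u_0}\cdots x_{a-1}^{u_{a-1}}\in C[x].$$
By Lemma~\ref{lem:structure}(a), an array of given dimension is determined by its code. Entrywise sums, differences, and multiples by parameters correspond to the same operations on codes. We show that the set of codes and all other operations of $\Sigma$ are definable.

\smallskip\noindent\emph{Step 1: substitutions.}
By Lemma~\ref{lem:structure}(c), membership in $C[x]$ and in $C[z]$ is definable. By Lemma~\ref{lem:structure}(d), so are the substitutions $C[x]\to C[z]$ described there. These include the isomorphism $f\mapsto f^*$ given by $x_i\mapsto z_i$. Composing with its inverse, we can define every substitution $C[x]\to C[x]$ that sends each $x_i$ to $0$ or to some $x_j$. In particular, we can say that $f\in C[x]$ is free of given variables $x_i$, since this means that $f$ does not change when they are set to $0$.

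\smallskip\noindent\emph{Step 2: codes.}
An element $f\in C[x]$ is the code of an array of dimension $e$ if and only if it is free of $x_e,\ldots,x_{E-1}$ and, for each $i<e$, has the form $f_0+x_if_1$ with $f_0,f_1\in C[x]$ free of $x_i$. This is definable by Step~1.

\smallskip\noindent\emph{Step 3: derivatives.}
Since $\partial_2x_i=\partial_1z_i=0$, Lemma~\ref{lem:structure}(b) gives
$$\partial_2\code A=\zeta\,\code{\partial_2A},\qquad\partial_1\big(\code A^*\big)=\xi\,\code{\partial_1A}^*.$$
Multiplication by $\zeta$ is injective on $C[x]$, and multiplication by $\xi$ is injective on $C[z]$. Hence these equations define $\code{\partial_2A}$ and $\code{\partial_1A}$ among the elements of $C[x]$.

\smallskip\noindent\emph{Step 4: elementary changes of indices.}
Call $\pi\colon\{0,1\}^E\to\{0,1\}^E$ \emph{elementary} if, for some set $I$ of at most three coordinates, it applies a map $\pi_I\colon\{0,1\}^I\to\{0,1\}^I$ to the coordinates in $I$ and fixes the others. For an array $A$ of dimension $E$, there are unique $f_\beta\in C[x]$, free of the $x_i$ with $i\in I$, such that
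$$\code A=\sum_{\beta\in\{0,1\}^I}f_\beta\,x^\beta.\qquad\text{Then}\qquad\code{A\circ\pi}=\sum_{\beta\in\{0,1\}^I}f_{\pi_I(\beta)}\,x^\beta.$$
So $\code A\mapsto\code{A\circ\pi}$ is definable.

\smallskip\noindent\emph{Step 5: circuits.}
Let $\pi\colon\{0,1\}^a\to\{0,1\}^{a'}$ be given by a circuit with at most $g_0$ gates, where $a,a'\Le2e$, and let $A$ have dimension $a'$. Extend $A$ to an array $\widetilde A$ of dimension $E$ that vanishes unless the last $E-a'$ coordinates are zero. Then $\code{\widetilde A}=\code A$.

Define $\widetilde\pi\colon\{0,1\}^E\to\{0,1\}^E$ as follows. Read the input of the circuit from the first $a$ coordinates, and write the values of the gates successively into the coordinates $2e,2e+1,\ldots$. Then copy the outputs into the first $a'$ coordinates, and set all other coordinates to $0$. This is a composition of at most $2E$ elementary maps, and
$$\big(\widetilde A\circ\widetilde\pi\big)(u,u')=A(\pi(u))\qquad\text{for }u\in\{0,1\}^a,\ u'\in\{0,1\}^{E-a}.$$
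We obtain $\code{\widetilde A\circ\widetilde\pi}$ by repeating Step~4, and then $\code{A\circ\pi}$ by setting $x_a,\ldots,x_{E-1}$ to $0$.

Take in particular the array $A$ of dimension $1$ with $A(0)=0$ and $A(1)=1$, whose code is $x_0$. This shows that the codes of the arrays of zeros and ones in $\Sigma$, and of the constant array $1$, are definable.

\smallskip\noindent\emph{Step 6: products.}
Let $A$ and $B$ have dimension $e$. Substitute $x_i\mapsto x_{e+i}$ $(i<e)$ in $\code B$ and multiply the result by $\code A$. This gives the code of the array $(u,u')\mapsto A(u)B(u')$ of dimension $2e$. Applying Step~5 to the map $u\mapsto(u,u)$ gives the code of the entrywise product.

\smallskip
We can now complete $F$. For every subterm $T$ of $\Sigma$, introduce an unknown $f_T$. If $T$ is an unknown array, add the equations of Step~2. Otherwise, add the equations that define $f_T$ from the unknowns of the immediate subterms of $T$, if it has any. Finally, for every equation $T=0$ of $\Sigma$, add
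\begin{equation}\label{eq:final}
z_0f_T=0.
\end{equation}

In a solution of $F(\gamma)$ in $H$, the values $f_Y$ are the codes of some arrays $Y$, and then $f_T=\code T$ for all $T$. Multiplication by $z_0$ is injective on $C[x]$, so \eqref{eq:final} shows that these arrays solve $\Sigma(\gamma)$. By Lemma~\ref{lem:series}(b), this proves (S1).

For (S2), let $\nu(\Sigma(\gamma))\Ge N$. By Lemma~\ref{lem:series}(a), there are arrays over $H_2(\overline K)$ for which all entries of $T$ have $\val\Ge N$, for every equation $T=0$ of $\Sigma(\gamma)$. Put $f_T=\code T$ for all subterms. The auxiliary unknowns can then be chosen so that all equations other than \eqref{eq:final} hold exactly. Since $\iota$ does not lower $\val$, the left-hand sides of \eqref{eq:final} have $\val\Ge N+1$. Thus $\nu(F(\gamma))\Ge N+1$.
\end{proof}

\subsection{Main result}\label{sec:thm}

\begin{theo}\label{thm:main}
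Let $G_0,G_1,\ldots$ be a computable sequence of systems with two derivations and with coefficients in $\Fp[c_1,\ldots,c_r]$. There is a single basic system $F$ with the same parameters such that, for every field $K$ of characteristic $p$ and every $\gamma\in K^r$,
$$1\notin[F(\gamma)]\quad\Longleftrightarrow\quad1\notin[G_i(\gamma)]\ \text{ for all }i.$$
\end{theo}
\begin{proof}
Fix a machine that prints $G_0,G_1,\ldots$ in succession. Let $U_n$ be the union, in disjoint sets of unknowns, of the systems that it has finished printing after $n$ steps. Then $U_n$ is computable in time polynomial in $n$, and every $G_i$ is part of $U_n$ for all large $n$.

Let $\mathcal C(M,w,e)$ be the system obtained by applying Lemma~\ref{lem:machine} and then Lemma~\ref{lem:compress}. Consider a machine $M_0$ that takes the description of a machine $M$ and a word $1^n$, applies Lemma~\ref{lem:basic} to
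\begin{equation}\label{eq:Sn}
U_n\sqcup\mathcal C\big(M,1^{n+1},n+1\big),
\end{equation}
and outputs a word that encodes the resulting basic system. The machine $M_0$ runs in polynomial time.

By the recursion theorem \cite[Section~6.1]{Sipser}, there is a machine $M$ that, on input $1^n$, writes its own description next to the input and then acts as $M_0$. Fix this $M$. It runs in time polynomial in $n$. Let $S_n$ be the basic system encoded by its output on $1^n$, so that $S_n$ simulates \eqref{eq:Sn}.

Choose $n_0$ such that, for all $n\Ge n_0$, both $n+1$ and the running time of $M$ on $1^{n+1}$ are less than $2^n$. For these $n$, Lemmas~\ref{lem:machine} and~\ref{lem:compress} show that $\mathcal C(M,1^{n+1},n+1)$ simulates $S_{n+1}$ with gain $1$. Using \eqref{eq:union}, we obtain, for all $n\Ge n_0$:
\begin{enumerate}
\item[(i)] if $S_n(\gamma)$ is consistent, then so are $U_n(\gamma)$ and $S_{n+1}(\gamma)$;
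\item[(ii)] $\nu(S_n(\gamma))\Ge\min\big\{\nu(U_n(\gamma)),\ \nu(S_{n+1}(\gamma))+1\big\}$.
\end{enumerate}

Take $F=S_{n_0}$. If $F(\gamma)$ is consistent, then, by (i), so is $U_n(\gamma)$ for every $n\Ge n_0$, and hence so is every $G_i(\gamma)$. Conversely, suppose that every $G_i(\gamma)$ is consistent. Then $\nu(U_n(\gamma))=\infty$ for all $n$ by \eqref{eq:union}, and (ii) gives
$$\nu(F(\gamma))\Ge\nu\big(S_{n_0+j}(\gamma)\big)+j\Ge j\qquad\text{for all }j.$$
Therefore $F(\gamma)$ is consistent.
\end{proof}

In the next corollary, constructible sets are given by Boolean combinations of polynomial equations over $\Fp$.

\begin{cor}\label{cor:loci}
Let $\Omega$ be an algebraically closed field of characteristic $p$, and let $V\subset\Omega^r$. The following are equivalent:
\begin{enumerate}
\item[(a)] $V=\{\gamma\mid1\notin[F(\gamma)]\}$ for some system $F$ over $\Fp[c_1,\ldots,c_r]$ with two derivations;
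\item[(b)] $V$ is the intersection of a computable sequence of constructible sets defined over $\Fp$.
\end{enumerate}
\end{cor}
\begin{proof}
For a system $F$, the set
\begin{equation}\label{eq:VN}
V_N=\{\gamma\in\Omega^r\mid\nu(F(\gamma))\Ge N\}
\end{equation}
is a projection of an affine variety defined over $\Fp$. By quantifier elimination in algebraically closed fields, it is constructible and can be computed from $N$. Thus (a) implies (b).

Conversely, a constructible set can be written effectively as the set of $\gamma$ for which a system $G(\gamma)$ of polynomial equations has a solution in $\Omega$. To do so, replace $Q\ne0$ by $uQ=1$ with a new unknown $u$, and replace disjunctions by products. A system of order zero with constant coefficients is consistent if and only if it has a solution in $\Omega$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:undec}
There is a system $F_0\subset\Fp\{y_1,\ldots,y_n\}$ with two derivations, of order $1$ and degree at most $2$, for which no algorithm decides, given a polynomial $P\in\Fp[X]$, whether $1\in[F_0,P(y_1)]$. In particular, no algorithm decides whether a finitely presented commutative ring with two commuting derivations is zero.
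\end{cor}
\begin{proof}
Let $a_0,a_1,\ldots$ be a computable sequence of positive integers whose range $A$ is undecidable. Let $Q_a$ be the product of all monic irreducible polynomials of degree $a$ over $\Fp$. Apply Theorem~\ref{thm:main} with $r=1$ and $G_i=\{uQ_{a_i}(c_1)-1\}$. For $\gamma$ algebraic over $\Fp$, the resulting system $F(\gamma)$ is inconsistent if and only if the degree of $\gamma$ lies in $A$.

Form $F_0$ by replacing $c_1$ with a new unknown $y_1$ and adding $\partial_1y_1$ and $\partial_2y_1$. The solutions of $F_0$ in $H_2(\Omega)$ are the solutions of the systems $F(\gamma)$ with $y_1=\gamma\in\Omega$. Given $a$, find an irreducible $P$ of degree $a$. By Lemma~\ref{lem:series}(b), we have $1\in[F_0,P(y_1)]$ if and only if $a\in A$. For the last statement, lift these equations to $\Z$ and add the equation $p=0$.
\end{proof}

\subsection{Concrete values of the number of derivations}\label{sec:concrete}

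By the observation following \eqref{eq:union}, the results of Section~\ref{sec:thm} hold for every $m\Ge2$. It remains to consider $m=1$. Step~1 of Lemma~\ref{lem:compress} used both derivations, and the next theorem shows that this cannot be avoided.

Let $(K,\partial)$ be a differential field of characteristic $p$ with field of constants $K_0$. As $K^p\subset K_0$, the degree $[K:K_0]$ is infinite or is a power $p^\ell$. In the latter case, $K$ is generated as a $K_0$-algebra by $\ell$ elements. The degree is finite whenever $K$ is finitely generated as a field over $K_0$. For example, $\ell=0$ for constant coefficients, and $\ell=1$ for $\Fp(x)$ with $x'=1$.

\begin{theo}\label{thm:ode}
Let $m=1$, $[K:K_0]=p^\ell$, $F\subset R_h$, and $k=p^{nh+\ell}-1$. Then, for every $g\in R_h$,
$$g\in\sqrt{[F]}\quad\Longleftrightarrow\quad g\in\sqrt{(F)^{(k)}}.$$
In particular, $1\in[F]$ if and only if $1\in(F)^{(k)}$.
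\end{theo}
\begin{proof}
Only the implication from left to right needs proof. Suppose that $g\notin\sqrt{(F)^{(k)}}$. Then there are a field $\Omega$ and a ring homomorphism $\phi\colon R\to\Omega$ that kills $(F)^{(k)}$ but not $g$. Let $\Phi\colon R\to H_1(\Omega)$ be the Taylor map \eqref{eq:taylor}. We will truncate the series and correct the derivation so that the truncation becomes an exact solution.

Put $s=nh+\ell$. Let $w=(w_1,\ldots,w_s)$ consist of $\ell$ generators of $K$ over $K_0$ and the $y_i^{(j)}$ with $j<h$. Thus $R_{h-1}=K_0[w]$, where $R_{-1}=K$. The $s+1$ vectors $\phi\big(\partial^{p^j}w\big)\in\Omega^s$, $0\Le j\Le s$, are linearly dependent. So there are $e\Le s$ and $\lambda_0,\ldots,\lambda_{e-1}\in\Omega$ with
\begin{equation}\label{eq:dep}
\phi\big(\partial^{p^e}w\big)=\sum_{j<e}\lambda_j\,\phi\big(\partial^{p^j}w\big).
\end{equation}

Let $B\subset H_1(\Omega)$ be the span of the $t^{[i]}$ with $i<p^e$. By \eqref{eq:lucas},
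$$B=\Omega[x_0,\ldots,x_{e-1}]\cong\Omega[X_0,\ldots,X_{e-1}]\big/\big(X_0^p,\ldots,X_{e-1}^p\big).$$
This subring is stable under $\partial$. The truncation $\pi\colon H_1(\Omega)\to B$ is a ring homomorphism, because the series with $\val\Ge p^e$ form an ideal complementary to $B$. With $\xi=t^{[p^e-1]}$, define a new derivation of $B$ by
$$\delta=\partial+\xi\sum_{j<e}\lambda_j\frac{\partial}{\partial x_j}.$$
(Derivations of this shape are familiar from the theory of Jacobson--Witt algebras; see \cite{Premet}.)

Let $u=\sum u_it^{[i]}$. Since $\xi x_j=0$ for all $j<e$, we have $\xi\cdot\partial(\pi u)/\partial x_j=u_{p^j}\xi$. Also $\pi(\partial u)=\partial(\pi u)+u_{p^e}\xi$. Therefore
\begin{equation}\label{eq:defect}
\delta(\pi u)-\pi(\partial u)=\Big(\sum_{j<e}\lambda_ju_{p^j}-u_{p^e}\Big)\xi.
\end{equation}

Put $\psi=\pi\circ\Phi\colon R\to B$. The elements $a\in R$ with $\delta\psi(a)=\psi(\partial a)$ form a subring. It contains $K_0$, and it contains the $w_i$ by \eqref{eq:dep} and \eqref{eq:defect}. Hence it contains $R_{h-1}$. In particular, $\psi|_K$ makes $(B,\delta)$ a differential $K$-algebra. The homomorphism of differential $K$-algebras
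$$\psi'\colon R\to(B,\delta),\qquad y_i\mapsto\psi(y_i),$$
satisfies $\psi'\big(y_i^{(j)}\big)=\delta^j\psi(y_i)=\psi\big(y_i^{(j)}\big)$ for $j\Le h$. So $\psi'=\psi$ on $R_h$.

For $f\in F$, we have $\psi(f)=\sum_{i<p^e}\phi(\partial^if)t^{[i]}=0$, because $p^e-1\Le k$. Thus $\psi'$ kills $[F]$. On the other hand, $\psi'(g)$ has constant term $\phi(g)\ne0$ and so is not nilpotent. Hence $g\notin\sqrt{[F]}$.
\end{proof}

\begin{cor}
There is an algorithm that decides, given a system $F\subset\Z\{y_1,\ldots,y_n\}$ with one derivation, whether the ring $A=\Z\{y_1,\ldots,y_n\}/[F]$ is zero.
\end{cor}
\begin{proof}
First decide whether $1\in[F]$ over $\mathbb Q$, using \cite[Theorem~3.4]{GKO}. If not, then $A\ne0$. Otherwise $[F]$ contains a positive integer $a$, which can be found by search. Since $aA=0$, the ring $A$ is zero if and only if $A/qA=0$ for each prime $q$ dividing $a$. This can be tested by Theorem~\ref{thm:ode}.
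\end{proof}

\section{Lower bound}\label{sec:lower}

We first show that the bound of Theorem~\ref{thm:ode} is exact for constant coefficients.

\begin{ex}\label{ex:sharp}
Let $m=1$, and let $F\subset\Fp\{y_0,\ldots,y_{n-1}\}$ consist of
$$y_i^p,\qquad y_i'-(-1)^i(y_0\cdots y_{i-1})^{p-1}\qquad(0\Le i<n),\qquad\text{and}\qquad(y_0\cdots y_{n-1})^{p-1}.$$
By Lemma~\ref{lem:digits}, the only Hurwitz series solution of the first $2n$ equations is $y_i=x_i$. At this solution, the last polynomial has the value $\pm t^{[p^n-1]}$. By Lemma~\ref{lem:series}, the system is inconsistent and $\nu(F)\Ge p^n-1$. Theorem~\ref{thm:ode} then gives $\nu(F)=p^n-1$. For $p=n=2$, this is system \eqref{eq:ex2}.
\end{ex}

\begin{theo}\label{thm:sharp}
For all $n,h\Ge1$, there is a system $F\subset\Fp\{y_1,\ldots,y_n\}$ with one derivation and of order at most $h$ such that $\nu(F)=p^{nh}-1$.
\end{theo}
\begin{proof}
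Let $s=nh$ and $B=\Fp[x_0,\ldots,x_{s-1}]\subset H_1(\Fp)$, with maximal ideal $\mathfrak m$. We first find
$$\eta_i=\sum_{\mu<p^s}a_{i,\mu}t^{[\mu]}\in B\qquad(1\Le i\Le n)$$
such that the $\eta_i^{(j)}$ with $j<h$ generate the algebra $B$. As $\mathfrak m$ is nilpotent, it is enough that these elements, with their constant terms removed, span $\mathfrak m/\mathfrak m^2$. By \eqref{eq:lucas}, this means that the $s\times s$ matrix with entry $a_{i,\,j+p^l}$ in row $(i-1)h+j$ and column $l$ is invertible. Here rows and columns are numbered from $0$. All these entries are at our disposal, since $j+p^l\Le s-1+p^{s-1}<p^s$.

In each leading principal submatrix, the coefficient $a_{i,\,j+p^l}$ in the lower right corner occurs nowhere else, because all other entries with the same $i$ have a smaller second index. The determinant of this submatrix is thus an affine function of that coefficient, and its slope is the preceding leading principal minor. So we can choose the coefficients in $\Fp$ successively to make all leading principal minors nonzero.

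Let $F_1$ be a finite set of generators of the kernel of the map $R_h\to B$, $y_i^{(j)}\mapsto\eta_i^{(j)}$. This map is already surjective on $R_{h-1}$, so $(F_1)$ contains elements $y_i^{(h)}-Q_i$ with $Q_i\in R_{h-1}$. Hence $R_{h-1}$ maps onto $R/[F_1]$, and $R/[F_1]\cong B$ as differential rings.

Choose $g\in R_{h-1}$ with $g(\eta)=t^{[p^s-1]}$, and let $F=F_1\cup\{g\}$. Then $\partial^{p^s-1}g-1\in[F_1]$, so $F$ is inconsistent. Lemma~\ref{lem:series}(a), applied to $\eta$, gives $\nu(F)\Ge p^s-1$. Equality follows from Theorem~\ref{thm:ode}.
\end{proof}

For several derivations, the lower bound is infinite.

\begin{theo}\label{thm:nobound}
There is a number $n$, depending only on $p$, with the following property. For every $m\Ge2$, every infinite differential field $K$ of characteristic $p$ with $m$ derivations, and every $N$, there is a system $F\subset K\{y_1,\ldots,y_n\}$ with constant coefficients, of order at most $1$ and degree at most $2$, such that
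$$1\in[F]\qquad\text{but}\qquad1\notin(F)^{(N)}.$$
\end{theo}
\begin{proof}
Enumerate the nonzero polynomials $Q_0,Q_1,\ldots\in\Fp[c_1,c_2]$, and apply Theorem~\ref{thm:main} to $G_i=\{uQ_i-1\}$. We obtain a basic system $F$, in some number $n$ of unknowns, such that $F(\gamma)$ is consistent if and only if $\gamma_1$ and $\gamma_2$ are algebraically independent over $\Fp$.

Form the set $V_{N+1}$ of \eqref{eq:VN} in an algebraically closed field that contains $K$ and has transcendence degree at least $2$. It is constructible over $\Fp$ and contains the algebraically independent pairs. Hence it contains $\{\gamma\mid Q(\gamma)\ne0\}$ for some nonzero $Q\in\Fp[c_1,c_2]$.

The field $K^p$ is infinite and consists of constants. It has an infinite subfield $K_1$ of transcendence degree at most $1$: take $K^p$ itself if it is algebraic over $\Fp$, and the subfield generated by one transcendental element otherwise. Choose $\gamma\in K_1^2$ with $Q(\gamma)\ne0$. Then $\gamma_1$ and $\gamma_2$ are algebraically dependent, and so $N<\nu(F(\gamma))<\infty$. This value of $\nu$ does not change when we pass from $K_1$ to $K$ and from two derivations to $m$.
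\end{proof}

\begin{rem}
Over $\Fp$, there are only finitely many systems with given $m,n,h,d$, so a least function $b$ satisfying \eqref{eq:bound} does exist. For $m\Ge2$ and the number $n$ from Corollary~\ref{cor:undec}, the function $d\mapsto b(m,n,1,d)$ has no computable upper bound. Indeed, such a bound would reduce the problem in that corollary to polynomial elimination.
\end{rem}

\begin{rem}
The two cases also differ in the kind of solutions that they admit. For $m=1$, $K=\Fp$, and a consistent system $F$, the field $\Omega$ in the proof of Theorem~\ref{thm:ode} can be taken finite. So $F$ has a solution in a nonzero finite differential ring. For $m=2$, take the system from the proof of Theorem~\ref{thm:nobound} and replace its parameters by unknowns with zero derivatives. The result is consistent, but it has no solution in a nonzero finite differential ring: the Taylor map would turn such a solution into one with $\gamma_1$ and $\gamma_2$ in a finite field.
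\end{rem}

\end{document}
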